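\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rk}{rk}

\title[Definite fillings of integer surgeries: a short proof]{A short proof of the Golla--Scaduto classification of definite lattices bounded by integer surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

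\begin{abstract}
Golla and Scaduto determined the positive definite lattices that fill positive integer surgeries on the right-handed trefoil, and listed the candidates for every knot of slice genus at most two. We give a short proof of both results. It treats all surgery coefficients at once, uses no tables of lattices and no correction terms, and includes the unimodular case, which the original proof quotes from work of Scaduto. The tools are a chain of roots, the integrality of Donaldson invariants, an adjunction inequality, and pairs of tangent rational curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, lattices are integral, manifolds are smooth and oriented, and homology has integer coefficients. We are concerned with the following relation between lattices and 3-manifolds.

\begin{defn}
A lattice \emph{fills} a rational homology $3$-sphere $Y$ if it is the intersection form of a compact $4$-manifold with torsion-free homology and boundary $Y$.
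\end{defn}

The definite lattices filling $S^3$ are diagonal, by Donaldson's theorem \cite{d-orient}. Fr\o yshov \cite{f-thesis} showed that for the Poincar\'e sphere the only new phenomenon is a single $E_8$ summand. Scaduto \cite{scaduto} treated $+1$-surgery on all knots of slice genus at most two, and Golla and Scaduto \cite{gs} then treated $n$-surgery $S^3_n(K)$ for every integer $n\geqslant 1$.

To state their main theorem, let $\la n\ra$ be the rank-one lattice of determinant $n$, and put
\[
\mathscr{T}_1,\dots,\mathscr{T}_7 \;=\; E_8,\;\; E_7,\;\; E_6,\;\; D_5,\;\; A_4,\;\; A_1\oplus A_2,\;\; \left(\begin{smallmatrix}2&-1\\-1&4\end{smallmatrix}\right).
\]

\begin{theorem}[Golla--Scaduto]\label{thm:one}
\emph{(i)} Suppose that $K\subset S^3$ has slice genus at most $1$, that $n\geqslant 1$, and that a positive definite lattice $L$ fills $S^3_n(K)$. Then, for some $k\geqslant 0$, $L$ is isomorphic to one of
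\[
0\quad (n=1),\qquad \la n\ra\oplus\la 1\ra^k,\qquad \mathscr{T}_n\oplus\la 1\ra^k\quad (n\leqslant 7).
\]
\emph{(ii)} For the right-handed trefoil $T_{2,3}$, exactly the nonzero lattices on this list occur.
\end{theorem}

Their companion result involves lattices $\mathscr{C}_1=\Gamma_{12},\mathscr{C}_2,\dots,\mathscr{C}_{11}$, defined in Section~\ref{sec:lattices}.

\begin{theorem}[Golla--Scaduto]\label{thm:two}
\emph{(i)} If $K$ has slice genus at most $2$, the same conclusion holds after adding to the list the lattices $L_0\oplus\la 1\ra^k$, where $L_0$ is one of
\[
\mathscr{C}_n\;\;(n\leqslant 11),\quad\; E_8\oplus\la 2\ra\oplus\la 1\ra\;\;(n=2),\quad\; E_8\oplus\la 3\ra\;\;(n=3),\quad\; \Gamma_{12}\oplus\la n\ra\;\;(n=2,3).
\]
\emph{(ii)} For the positive torus knot $T_{2,5}$, every nonzero lattice on the enlarged list occurs, except perhaps those with $L_0=\Gamma_{12}\oplus\la n\ra$.
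\end{theorem}

The proof of parts (i) in \cite{gs} is an induction on $n$. The base case is quoted from \cite{scaduto}, which rests on instanton Floer homology with coefficients in $\Z/4$ and $\Z/8$. Each later step examines the vectors of norm $n(n-1)$ in the lattices found so far, using the Conway--Sloane tables and Heegaard Floer correction terms. We know of no other proof of the full statements; for large $n$ and any slice genus, see Naseri Sadr \cite{ns}.

The proof given here makes three simplifications.

First, there is no induction on $n$. Blowing up $n-1$ times exhibits $L$ as the complement of a root lattice $A_{n-1}$ in a unimodular lattice $M$. This amounts to composing the surgery cobordisms of \cite{gs}, and the gain is that only vectors of norm $2$ have to be located. All unwanted positions of $A_{n-1}$ violate one instance of Strle's adjunction inequality \cite{strle}.

Second, we determine $M$ directly. The framework is Fr\o yshov's \cite{f-ineq}: from a surface $\Sigma$ of square $1$ and an exceptional sphere $e$, one counts the reducible instantons that appear between metrics stretched along $\Sigma+e$ and along $\Sigma-e$. The idea of reading this count modulo powers of $2$ comes from \cite{f-thesis,scaduto}, and the genus-two case of Proposition~\ref{prop:cong} is contained in \cite[Section~2]{scaduto}. We observe that the congruences follow in a few lines from two of Mu\~noz's relations in characteristic zero \cite{munoz}, because suitable Donaldson invariants are integers. The lattice theory that follows takes less than a page.

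Third, all the nondiagonal examples come from one local modification of two tangent curves. We keep from \cite{gs} the method of taking complements of PL spheres, but need no Seifert descriptions, rational homology balls or classification of cuspidal curves.

A reader interested only in Theorem~\ref{thm:one} may skip everything about genus two. A reader who accepts the case $n=1$ from \cite{scaduto}, as is done in \cite{gs}, may skip Lemma~\ref{lem:unimod} and Section~\ref{ss:instantons}.

\subsubsection*{Outline.} Section~\ref{sec:lattices} contains the two lemmas on lattices that we need. Parts (i) of the theorems are proved in Section~\ref{sec:obstructions}, and parts (ii) in Section~\ref{sec:constructions}.

\section{Distinguished lattices}\label{sec:lattices}

Lattices in this section are positive definite, with pairing $\la u,v\ra$ and \emph{norm} $|v|^2=\la v,v\ra$. A \emph{root} is a vector of norm $2$. A lattice with no vector of norm $1$ is \emph{reduced}, and every lattice is the sum of a reduced one and some $\Z^k=\la1\ra^k$. For the ADE classification of lattices generated by roots, and for their determinants and dual lattices, see \cite[Chapter~4]{cs}.

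Let $\eps_1,\dots,\eps_N$ be the standard basis of $\Z^N$, let $D_N\subset\Z^N$ consist of the vectors with even coordinate sum, and let $s=(\frac12,\dots,\frac12)$. For $N=8,12$ the lattice $\Gamma_N=D_N+\Z s$ is reduced and unimodular, and $\Gamma_8=E_8$. For $1\leqslant n<N$ put
\[
G_{N,n}\;=\;\{x\in\Gamma_N : x_1=\dots=x_n\}\;=\;\Z s+D_{N-n},
\]
where $D_{N-n}$ occupies the last $N-n$ coordinates. A basis consists of $s$ and simple roots of $D_{N-n}$. Its graph is the Dynkin diagram of $D_{N-n}$ with a vertex of weight $N/4$ joined to one tip of the fork; here $D_3=A_3$, $D_2=A_1\oplus A_1$, and $D_1$ is a single vertex of weight $4$. Thus $G_{8,n}=\mathscr{T}_n$. The graph of $G_{12,n}$ is the one that defines $\mathscr{C}_n$ in \cite{gs}, so $G_{12,n}=\mathscr{C}_n$.

A \emph{chain} is a sequence of roots $\rho_1,\dots,\rho_{n-1}$ in which consecutive roots pair to $-1$ and all other pairs are orthogonal. It is \emph{standard} if $\rho_i=\eps_i-\eps_{i+1}$ for all $i$. We call the chain $(\eps_1-\eps_2,\ \eps_2-\eps_3,\ -\eps_1-\eps_2)$ \emph{exceptional}.

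\begin{lemma}\label{lem:chain}
Let $\rho_1,\dots,\rho_{n-1}$, with $n\geqslant 2$, be a chain in $M$ whose orthogonal complement $L$ has determinant $n$.
\begin{itemize}
\item[(a)] If $M=\Z^N$, the chain is standard up to automorphism, and $L\cong\la n\ra\oplus\la1\ra^{N-n}$.
\item[(b)] If $M=\Gamma_N$, then $L\cong G_{N,n}$, or $L\cong\la n\ra$, or else $N=12$ and the chain is exceptional up to automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
In (b) we may assume $n<N$, since otherwise $\rk L\leqslant 1$ and $L\cong\la n\ra$. We standardize the roots one at a time, using two kinds of automorphism. The first are signed permutations; in $\Gamma_N$ the number of sign changes must be even, which we arrange with the spare coordinate $\eps_N$. The second are reflections: if $x,y$ are roots with $\la x,y\ra=1$, the reflection in $x-y$ sends $x$ to $y$ and fixes every vector that pairs equally with both.

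All roots of $M$ are equivalent, so suppose that $\rho_1,\dots,\rho_j$ are standard, with $j\geqslant1$. The root $x=\rho_{j+1}$ satisfies $x_1=\dots=x_j=x_{j+1}-1$, which leaves three cases.
\begin{itemize}
\item[(1)] $x_{j+1}=1$. Then $x=\eps_{j+1}\pm\eps_i$ with $i>j+1$, and a signed permutation makes it standard.
\item[(2)] $x_{j+1}=\frac12$. Then $M=\Gamma_8$. Reflect $x$ to $\eps_{j+1}+2x_{j+2}\eps_{j+2}$ and apply (1).
\item[(3)] $x_{j+1}=0$. Then $j\leqslant 2$. If $j=1$, exchange $\eps_1$ with $-\eps_2$ and apply (1). If $j=2$, then $x=-\eps_1-\eps_2$. In $\Gamma_8$, reflect $x$ to $s+x$ and apply (2).
\end{itemize}
The process fails only if the chain begins with the exceptional one and $M$ is $\Z^N$ or $\Gamma_{12}$. A fourth root would then have its first three coordinates equal to $\frac12$, which is impossible, so $n=4$. In $\Z^N$ the complement would be $\Z^{N-3}$, of the wrong determinant.
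\end{proof}

For $w\in M$, let $\Min(w)$ be the set of shortest vectors in $w+2M$, and call $w$ \emph{extremal} if $w\in\Min(w)$. The following sums are Fr\o yshov's \cite{f-ineq}, normalized as in \cite{scaduto}.

\begin{defn}
Let $g\in\{1,2\}$. A unimodular lattice $M$ satisfies \emph{condition $(C_g)$} if
\[
\eta\;:=\sum_{z\in\Min(w)/\pm}(-1)^{|(z-w)/2|^2}\prod_{i=1}^m\frac{\la z,a_i\ra}{2}\;\equiv\;0\pmod{2^g}
\]
whenever $w$ is extremal, $m=|w|^2-g-2\geqslant0$, and $a_1,\dots,a_m\in M$ pair evenly with $w$.
\end{defn}

The sum is over one vector from each pair $\pm z$. Replacing $z$ by $-z$ multiplies the sign by $(-1)^{|w|^2}$ and the product by $(-1)^m$, so the condition does not depend on the choice. It passes from $M$ to any orthogonal summand.

In the next proof, the shortest-vector argument is a variant of one in \cite{f-thesis}, and the use of vectors of norm $4$ to restrict the roots follows \cite{scaduto}.

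\begin{lemma}\label{lem:unimod}
Let $M$ be a reduced unimodular lattice satisfying $(C_g)$. Then $M$ is $0$ or $E_8$, or else $g=2$ and $M\cong\Gamma_{12}$.
\end{lemma}

\begin{proof}
If $z\in w+2M$ and $z\neq\pm w$, then $w$ is the sum of the two nonzero vectors $(w\pm z)/2$, whose norms add up to $(|w|^2+|z|^2)/2$. We draw two consequences.

First, \emph{$M$ is generated by its vectors of norm at most $g+1$.} If not, let $w$ be a shortest vector outside the sublattice they generate. It is not a sum of two shorter vectors, so $\Min(w)=\{\pm w\}$. In particular $w\notin 2M$, so $\la w,a\ra$ is odd for some $a\in M$. Taking every $a_i=2a$ makes $\eta$ odd, a contradiction.

Second, let $|w|^2=4$. Norms in $w+2M$ are divisible by $4$, and $w\notin 2M$ as $M$ is reduced, so $w$ is extremal. The pairs in $\Min(w)$ other than $\pm w$ are the $\pm(r-r')$, where $w=r+r'$ is an unordered decomposition into two roots. All the signs $(-1)^{|(z-w)/2|^2}$ are $+1$.

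Let $R\subset M$ be the sublattice generated by the roots.

\textbf{Case $g=1$.} Here $M=R$, and a unimodular root lattice is a sum of copies of $E_8$. Suppose that $r,r'$ are roots in different copies. For $w=r+r'$ we have $m=1$ and $\Min(w)=\{\pm r\pm r'\}$. Choosing $a_1$ with $\la r,a_1\ra=\la r',a_1\ra=1$ gives $\eta=\pm1$, a contradiction.

\textbf{Case $g=2$.} By $(C_2)$ with $m=0$, the number of decompositions of any vector of norm $4$ into two roots is $3$ modulo $4$. In particular all such vectors lie in $R$. This number is $1$ for a sum of roots from different components of $R$, it is $2$ for $(1,1,-1,-1,0,\dots,0)$ in a component $A_k$, and it is $k-1$ for $2\eps_1$ in a component $D_k$. So $R$ is one of $0$, $A_1$, $A_2$, $E_6$, $E_7$, $E_8$, or $D_k$ with $4\mid k$. If $M=R$, then $M$ is $0$ or $E_8$. Otherwise $M$ has vectors of norm $3$.

Let $u,v$ have norm $3$. If $\la u,v\ra\neq0$, one of $u\pm v$ has norm $0$, $2$ or $4$, so
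\begin{equation}\label{eq:three}
\la u,v\ra\neq0\quad\Longrightarrow\quad u\equiv\pm v\pmod R.
\end{equation}
No such $v$ is orthogonal to $R$: otherwise, by \eqref{eq:three}, it is orthogonal to every $u\neq\pm v$ of norm $3$, and $\la3\ra$ splits off the unimodular lattice $M$. Hence $R\neq0$, and its Weyl group acts irreducibly on $R\otimes\R$. The differences of Weyl translates of $v$ therefore span $R\otimes\R$, so any $u$ of norm $3$ pairs nontrivially with some translate. The translates are congruent to $v$ modulo $R$, so \eqref{eq:three} gives $M=R+\Z v$.

Since $M$ is reduced, $|\la v,r\ra|\leqslant1$ for every root $r$. That is, the projection of $v$ to $R\otimes\R$ is a nonzero minuscule weight. There are none for $E_8$, and in the other cases its norm $\lambda$ is as follows.
\[
\begin{array}{c|ccccc}
R & A_1 & A_2 & E_6 & E_7 & D_k\\ \hline
\lambda & 1/2 & 2/3 & 4/3 & 3/2 & 1\ \text{ or }\ k/4\\
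(3-\lambda)\det R & 5 & 7 & 5 & 3 & 8\ \text{ or }\ 12-k
\end{array}
\]
If $v\notin R\otimes\R$, the last row is $\det M$; but it never equals $1$, because $4\mid k$. So $v\in R\otimes\R$ and $\lambda=3$. This forces $R=D_{12}$ and $v=(\pm\frac12,\dots,\pm\frac12)$, that is, $M\cong\Gamma_{12}$.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

We write $a\cdot b$ for intersection numbers, identify $H^2$ with $H_2$ on closed 4-manifolds, and use one letter for a closed connected surface and its class. When $b^+=1$, the complement $a^\perp$ of a class of positive square is regarded as a positive definite lattice, with $\la u,v\ra=-u\cdot v$.

\subsection{A chain of roots from blow-ups}\label{ss:chain}

Let $K$ have slice genus at most $g\in\{1,2\}$, and let $W$ be a filling of $S^3_n(K)$ with positive definite form $L$. We may take $W$ connected. Surgery on loops representing a basis of $H_1(W)$ arranges $H_1(W)=0$ without changing $L$. Let $X_n(K)$ be the trace of the surgery, and put $X_0=X_n(K)\cup -W$. Then $H_1(X_0)=0$ and $b^+(X_0)=1$. A generator of $H_2(X_n(K))$ is represented by a surface $S$ of genus $g$ and square $n$. The sequence of the pair $(X_0,W)$ reads
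\begin{equation}\label{eq:les}
0\longrightarrow H_2(W)\longrightarrow H_2(X_0)\xrightarrow{\ \cdot\,S\ }\Z\longrightarrow H_1(W)\longrightarrow 0 .
\end{equation}
So $S$ is primitive, $L=S^\perp$, and $\det L=n$.

Let $X=X_0\#(n-1)\cpbar$, with exceptional classes $e_1,\dots,e_{n-1}$. The class
\[
e_0=S-e_1-\dots-e_{n-1}
\]
is represented by a surface of genus $g$, and $e_0\cdot e_i=1$ for all $i\geqslant0$. Thus $M=e_0^\perp$ is unimodular, and the vectors
\[
\rho_i=e_{i-1}-e_i\qquad(1\leqslant i\leqslant n-1)
\]
form a chain in $M$. Together with $e_0$ they generate the same group as $S,e_1,\dots,e_{n-1}$. Therefore \emph{$L$ is the orthogonal complement of this chain in $M$}. (By Section~\ref{ss:pl} below, $M$ fills $S^3_1(K)$; this is needed only if one wishes to quote \cite{scaduto}.)

\subsection{An adjunction inequality}

Strle \cite{strle} proved the following. Let $X$ be a closed 4-manifold with $b_1=0$ and $b^+=1$, and let $S\subset X$ be a surface of genus $g$ and positive square. Then every characteristic class $\kappa$ with $\kappa\cdot\kappa>\sigma(X)$ satisfies
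\begin{equation}\label{eq:strle}
2-2g+S\cdot S\;\leqslant\;|\kappa\cdot S|.
\end{equation}

\begin{lemma}\label{lem:adj}
In the setting of Section~\ref{ss:chain}, suppose that $M$ has a characteristic vector $\xi$ with $|\xi|^2<\rk M$ and $\la\xi,\rho_i\ra=2(-1)^i$ for all $i$. Then $n\leqslant 2g-1$.
\end{lemma}

\begin{proof}
The class $\kappa=e_0+\xi$ is characteristic, and $\kappa\cdot\kappa>1-\rk M=\sigma(X)$. We have $\kappa\cdot e_0=1$ and $\kappa\cdot e_i=\kappa\cdot e_{i-1}+\la\xi,\rho_i\ra$, so $\kappa\cdot e_i=(-1)^i$. As $S=e_0+\dots+e_{n-1}$, it follows that $\kappa\cdot S\in\{0,1\}$. Now apply \eqref{eq:strle}.
\end{proof}

\subsection{Congruences from instanton theory}\label{ss:instantons}

\begin{prop}\label{prop:cong}
Let $X$ be a closed $4$-manifold with $H_1(X)=0$ and $b^+(X)=1$, and let $\Sigma\subset X$ be a surface of genus $g\in\{1,2\}$ and square $1$. Then $M=\Sigma^\perp$ satisfies $(C_g)$.
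\end{prop}

We first state the general facts about Donaldson invariants that we use; for the definitions see \cite[Chapter~9]{dk}, \cite[Section~2]{km} and \cite{kotschick}. Let $Z$ be closed, with $H_1(Z)=0$ and $b^+(Z)=1$, and fix a component of its positive cone. A metric $h$ determines the class $\omega_h$, in this component, of a self-dual harmonic form of $L^2$ norm $1$. Let $\mathbb{A}$ be the polynomial algebra over $\Q$ on symbols $\mu(a)$ of degree $1$, linear in $a\in H_2(Z)$, and $\mu(\pt)$ of degree $2$.

For $c\in H_2(Z)$ not divisible by $2$ and for generic $h$, the Donaldson invariant is a linear map $D^c_h\colon\mathbb{A}\to\Q$. In degree $d$ it is defined by the instanton moduli space of the $SO(3)$-bundle with $w_2\equiv c$ and $p_1=-d-3$, with $\mu$ the slant product with $-\frac14p_1$ of the universal bundle. It is zero unless $-d-3\equiv c\cdot c\pmod 4$.

\begin{itemize}
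\item[(D1)] \emph{Signs} \cite{d-orient}. We have $D_h^{c+2y}=(-1)^{y\cdot y}D_h^c$. The invariants are natural under orientation-preserving diffeomorphisms that preserve the chosen component.

\item[(D2)] \emph{Integrality} \cite{dk,km}. If every $c\cdot a_i$ is even, then $D^c_h(\mu(a_1)\cdots\mu(a_d))\in\Z$. Indeed, each $\mu(a_i)$ is then the Chern class of a line bundle, and the invariant is a signed count of points. (If there are flat connections, $D^c(F)$ is defined as $D^{c+e'}(\mu(e')F)$ on a blow-up with exceptional class $e'$ \cite{mm}. By the blow-up formula $D^{c+e'}$ vanishes on $\mathbb{A}$, so $e'$ may be replaced by $e'+a$ with $c\cdot a$ odd, and the same reasoning applies.)

\item[(D3)] \emph{Wall-crossing without bubbles} \cite{d-irr,kotschick}; see \cite[Sections~3--4]{f-ineq} for arbitrary fundamental group. Suppose that $c$ is odd on an embedded sphere, so that there are no flat connections. A \emph{wall} in degree $d$ is a class $\zeta\equiv c\pmod 2$ with $-d-3\leqslant\zeta\cdot\zeta<0$. A path of metrics \emph{meets} $\zeta$ if $\zeta\cdot\omega_h=0$ somewhere along it. If a generic path from $h_0$ to $h_1$ meets only walls with $\zeta\cdot\zeta=-d-3$, then for $F$ of degree $d$
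\[
D^c_{h_1}(F)-D^c_{h_0}(F)\;=\;\pm\sum_{\zeta}(-1)^{(\zeta-c)\cdot(\zeta-c)/4}\,F(\zeta).
\]
The sum is over walls with $\zeta\cdot\omega_{h_0}<0<\zeta\cdot\omega_{h_1}$. The number $F(\zeta)$ is obtained by substituting $\mu(a)\mapsto\frac12\zeta\cdot a$ and $\mu(\pt)\mapsto-\frac14$; up to sign, it is the value of $F$ on the link $\mathbb{CP}^d$ of the reducible instanton.

\item[(D4)] \emph{Relations} \cite[Proposition~4 and Theorem~16]{munoz}. Let $T\subset Z$ be a surface of genus $g$ and square $0$ with $c\cdot T$ odd, and let $P$ be a product of $\mu$-classes of surfaces disjoint from $T$. If $h$ has a sufficiently long neck $T\times S^1\times[0,\ell]$ around $T$, then $D^c_h+D^{c+T}_h$ vanishes on
\[
\mu(T)P\quad\text{if }g=1,\qquad\qquad\big(\mu(T)^2-\mu(\pt)-2\big)P\quad\text{if }g=2.
\]
These are the relations $\alpha=0$ and $\alpha^2+\beta-8=0$, where $\alpha=2\mu(T)$ and $\beta=-4\mu(\pt)$.
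\end{itemize}

Now let $X$, $\Sigma$ and $M$ be as in Proposition~\ref{prop:cong}, and let $w\in M$ be extremal with $|w|^2\geqslant g+2$. Let $V\subset X$ be the complement of an open tubular neighborhood of $\Sigma$, and form $Z=X\#\cpbar$ by blowing up inside that neighborhood, with exceptional class $e$. The class $T=\Sigma-e$ is represented in $Z\setminus V$ by a surface of genus $g$ and square $0$. Put
\[
c=w+e,\qquad d=|w|^2-2,
\]
so that $c\cdot T=1$ and $c\cdot c=-d-3$. The metrics in the next proof are essentially those of \cite[Sections~5--6]{f-ineq}.

\begin{lemma}\label{lem:wall}
There are generic metrics $h$ on $Z$, with arbitrarily long necks around $T$, such that every $F\in\mathbb{A}$ of degree $d$ that is invariant under $e\mapsto-e$ satisfies
\[
2D^c_h(F)\;=\;\pm\sum_{z\in\Min(w)}(-1)^{|(z-w)/2|^2}F(z+e).
\]
\end{lemma}

\begin{proof}
For any metric write $\omega=p\Sigma+qe+y$, with $p>0$ and $y\in M\otimes\R$; then $p^2-q^2\geqslant1$. Give $V$ a metric with a long product collar. If the collar is long enough, every extension of this metric to $Z$ satisfies
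\begin{equation}\label{eq:small}
|y|^2<1/(|w|^2+2).
\end{equation}
Indeed, all classes of $M$ are carried by $V$. So if this failed for longer and longer collars, a subsequence of the self-dual forms would converge to a nonzero self-dual $L^2$ harmonic form on $V$ with a cylindrical end. By \cite[Proposition~4.9]{aps}, $V$ would carry a class of positive square, which it does not.

We claim that a wall orthogonal to such an $\omega$ has the form $\pm(z+e)$ with $z\in\Min(w)$. Write the wall as $\zeta=k\Sigma+le+z$, with $k$ even, $l$ odd and $z\in w+2M$. The integer $\Delta=k^2-l^2$ is odd, and $\zeta\cdot\zeta\geqslant-d-3$ says that $|z|^2\leqslant|w|^2+1+\Delta$. If $\Delta\geqslant1$, then $\zeta\cdot\omega=0$ and \eqref{eq:small} give the contradiction
\[
\Delta\;\leqslant\;(k^2-l^2)(p^2-q^2)\;\leqslant\;(kp-lq)^2\;=\;\la z,y\ra^2\;<\;\frac{|w|^2+1+\Delta}{|w|^2+2}\;\leqslant\;\Delta.
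\]
So $\Delta\leqslant-1$. As $w$ is extremal, we get $z\in\Min(w)$ and $\Delta=-1$, that is, $k=0$ and $l=\pm1$. This proves the claim.

Extend the metric on $V$ to a metric $h$ with a neck of length $\ell$ around $T$. Averaging over the parallel copies of $T$ in the neck and applying Cauchy--Schwarz gives $(p+q)^2=(\omega_h\cdot T)^2=O(1/\ell)$. Since $p^2-q^2\geqslant 1$ and $p>0$, we have $q<-1$ for large $\ell$. Complex conjugation on $\cpbar$ gives a diffeomorphism $\tau$ of $Z$ that is the identity on $V$, fixes $H_2(X)$, and sends $e$ to $-e$. For $z\in\Min(w)$ we have $|\la z,y\ra|<1$ by \eqref{eq:small}, so
\[
(z+e)\cdot\omega_{\tau^*h}\;=\;q-\la z,y\ra\;<\;0\;<\;-q-\la z,y\ra\;=\;(z+e)\cdot\omega_h .
\]

The segment from $\tau^*h$ to $h$ is constant on $V$, so \eqref{eq:small} holds along it, and still holds after a small perturbation that makes $h$ and the path generic. By the claim, (D3) applies, and shows that $D^c_h(F)-D^c_{\tau^*h}(F)$ is the right-hand side of the asserted formula. Finally, $\tau^*c=c-2e$, so (D1) gives $D^c_{\tau^*h}(F)=-D^c_h(F)$.
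\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cong}]
Let $w,a_1,\dots,a_m$ be as in $(C_g)$, so that $d=g+m$. Put $P=\mu(a_1)\cdots\mu(a_m)$ and $D=D^c_h$, with $h$ as in Lemma~\ref{lem:wall}. The $a_i$ are carried by $V$, so (D4) applies to $P$. As $w\notin 2M$, there is an $a\in M$ with $w\cdot a$ odd. Then $c$ is even on $\Sigma$, on $e+a$ and on each $a_i$, and $c+T$ is even on each $a_i$. Note also that $D^{c+T}_h$ vanishes in degree $d$, and $D$ in degree $d-2$.

\textbf{Case $g=1$.} Put $F=\mu(\Sigma+a)P$. Since $\Sigma+a=T+(e+a)$, (D4) and (D2) give
\[
D(F)\;=\;D\big(\mu(e+a)P\big)\;\in\;\Z.
\]
On the other hand $F(z+e)=\frac12(z\cdot a)P(z)$, with $z\cdot a$ odd. The terms for $z$ and $-z$ in Lemma~\ref{lem:wall} are equal, because $m+1\equiv|w|^2\pmod 2$. Hence $2D(F)\equiv\eta\pmod2$, and $\eta$ is even.

\textbf{Case $g=2$.} Put $F=\big(\mu(\Sigma)^2+2\mu(\Sigma)\mu(a)+\mu(e)^2-\mu(\pt)\big)P$. This is invariant under $e\mapsto-e$, and equals $\big(\mu(T)^2-\mu(\pt)+2\mu(\Sigma)\mu(e+a)\big)P$. So (D4) and (D2) give
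\[
D(F)\;=\;2D_h^{c+T}(P)+2D\big(\mu(\Sigma)\mu(e+a)P\big)\;\in\;2\Z.
\]
On the other hand $F(z+e)=(\frac14+\frac14)P(z)$. The terms for $z$ and $-z$ in Lemma~\ref{lem:wall} are equal, because $m\equiv|w|^2\pmod 2$. Hence $2D(F)=\pm\eta$, and $\eta$ is divisible by $4$.
\end{proof}

\subsection{Proofs of parts (i) of Theorems~\ref{thm:one} and~\ref{thm:two}}

We use the notation of Section~\ref{ss:chain}. By Proposition~\ref{prop:cong} with $\Sigma=e_0$, and by Lemma~\ref{lem:unimod}, we have $M=M_0\oplus\Z^k$, where $M_0$ is $0$, $E_8$ or, if $g=2$, $\Gamma_{12}$. If $n=1$, then $L=M$ and we are done. Let $n\geqslant 2$. As $M_0$ is reduced, each root of $M$ lies in one of the two summands. Consecutive roots of the chain are not orthogonal, so the whole chain lies in one summand, and Lemma~\ref{lem:chain} applies there.

\textbf{The chain lies in $M_0$.} If it is the exceptional chain in $\Gamma_{12}$, then $n=4$. This contradicts Lemma~\ref{lem:adj}, applied to $\xi=(2\eps_2;1,\dots,1)\in\Gamma_{12}\oplus\Z^k$. So $L$ is the sum of $\la1\ra^k$ and one of $\la n\ra$, $\mathscr{T}_n$ or, if $g=2$, $\mathscr{C}_n$.

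\textbf{The chain lies in $\Z^k$.} We may assume it is standard, and then $L\cong M_0\oplus\la n\ra\oplus\la1\ra^{k-n}$. If $M_0=0$ we are done. Otherwise $M_0$ has a characteristic vector $\xi_0$ of norm $\rk M_0-8$, namely $0\in E_8$ or $2\eps_2\in\Gamma_{12}$. Lemma~\ref{lem:adj}, applied to $\xi=(\xi_0;-1,1,-1,\dots)$, gives $2\leqslant n\leqslant2g-1$. For $g=1$ this is impossible, which proves Theorem~\ref{thm:one}\,(i). For $g=2$ it gives $n\in\{2,3\}$.

It remains to exclude $L=E_8\oplus\la2\ra$, which follows from Rokhlin's theorem as in \cite{gs}. The form of $X_0$ would be the sum of $-E_8$ and an indefinite unimodular form of rank $2$ containing the class $S$ of square $2$. Since $2$ is not a difference of squares, that form is even. Then $X_0$ would be spin of signature $-8$. This proves Theorem~\ref{thm:two}\,(i).\qed

\section{Constructions}\label{sec:constructions}

The trace $X_n(K)$ realizes $\la n\ra$, and connected sum with $\cp$ adds a summand $\la1\ra$. So we need to realize $\mathscr{T}_n$ for both $T_{2,3}$ and $T_{2,5}$, and to realize $\mathscr{C}_n$, $E_8\oplus\la3\ra$ and $E_8\oplus\la2\ra\oplus\la1\ra$ for $T_{2,5}$.

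\subsection{PL spheres from tangent curves}\label{ss:pl}

Let $X_0$ be a closed 4-manifold with $H_1=0$ and $b^+=1$. Let $S\subset X_0$ be a sphere that is smooth except at one point, where it is the cone on a knot $K$, and suppose that its class is primitive and of square $n>0$. A regular neighborhood of $S$ is $X_n(K)$. Let $W$ be its complement, with the orientation reversed. By \eqref{eq:les}, $H_1(W)=0$, so the homology of $W$ is torsion-free, and \emph{the lattice $S^\perp$ fills $S^3_n(K)$}.

To produce such spheres, suppose that two smooth complex curves meet at a point with multiplicity $m$. The link of their union at this point is $T_{2,2m}$. Adding or deleting one crossing of the 2-braid is an oriented band move, so there is a pair of pants in $S^3\times[0,1]$ from $T_{2,2m}$ to either of the knots $T_{2,2m\pm1}$. Replace the two branches in a small ball by this pair of pants and the cone on the knot. This \emph{merges} the two curves: it forms their connected sum, keeps the total homology class, and leaves a singular point of type $T_{2,2m-1}$ or $T_{2,2m+1}$, as we prefer.

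\subsection{Proofs of parts (ii) of Theorems~\ref{thm:one} and~\ref{thm:two}}

Let $m\in\{2,3\}$, $N=4m$ and $1\leqslant n<N$. Compactify the line bundle $\mathcal{O}(m)\to\mathbb{CP}^1$ to a Hirzebruch surface. The classes $b$ of the zero section and $f$ of a fiber form a basis of its second homology, with $b\cdot b=m$, $b\cdot f=1$ and $f\cdot f=0$. The sections $0$ and $t^m$ of $\mathcal{O}(m)$ meet only at $t=0$, with multiplicity $m$. Merge them and blow up $N-n$ smooth points. The result is a sphere in the primitive class $S=2b-e_1-\dots-e_{N-n}$, of square $n$.

The lattice $S^\perp$ is generated by $\hat s=b-mf$ and the classes
\[
\hat x=\sum x_ie_i-\tfrac12\Big(\sum x_i\Big)f,\qquad x\in D_{N-n}.
\]
We have $\hat s\cdot\hat s=-|s|^2$, $\hat s\cdot\hat x=-\la s,x\ra$ and $\hat x\cdot\hat x'=-\la x,x'\ra$. So $S^\perp\cong G_{N,n}$, and this lattice fills $S^3_n(T_{2,2m\pm1})$. Taking $m=2$ realizes $\mathscr{T}_n$ for $T_{2,3}$ and $T_{2,5}$, and taking $m=3$ realizes $\mathscr{C}_n$ for $T_{2,5}$.

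The zero lattice occurs for neither knot. Indeed, such a filling, surgered so that $H_1=0$ and glued to the filling with form $E_8$ just constructed, would contradict Rokhlin's theorem. This completes the proof of Theorem~\ref{thm:one}.

For the last two lattices we use the same homology classes as \cite{gs}. The conics $yz=x^2$ and $yz=x^2+xy$ in $\cp$ meet with multiplicity $3$ at $(0:0:1)$ and transversely at $(0:1:0)$. Merge them at the first point, creating a singularity of type $T_{2,5}$. Add a generic third conic, smooth one of its eight intersections with the other two, and blow up the eight double points that remain in total. We obtain a sphere in the class $2v$, where $v=3H-e_1-\dots-e_8$ and $H$ is the class of a line.

The class $v$ is characteristic of square $1$. So $v^\perp$ is even and unimodular of rank $8$, and hence is $E_8$. Now blow up one or two smooth points of the sphere, with exceptional classes $e$ and $e'$. The resulting classes are primitive, of squares $3$ and $2$, and
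\begin{align*}
(2v-e)^\perp&=E_8\oplus\Z(v-2e)\cong E_8\oplus\la3\ra,\\
(2v-e-e')^\perp&=E_8\oplus\Z(e-e')\oplus\Z(v-e-e')\cong E_8\oplus\la2\ra\oplus\la1\ra.
\end{align*}
This completes the proof of Theorem~\ref{thm:two}.\qed

\subsection{Final remarks}

Golla and Scaduto leave open whether $\Gamma_{12}\oplus\la n\ra\oplus\la1\ra^k$ occurs for $n=2,3$, and we do not settle this. In the terms of Section~\ref{ss:chain}, the question is whether a chain of one or two roots can lie in the diagonal summand of $M=\Gamma_{12}\oplus\Z^{k+n}$ when $g=2$. Neither Lemma~\ref{lem:adj} nor Proposition~\ref{prop:cong} forbids it.

\end{document}
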